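\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{\mathbf C}
\newcommand\PP{\mathbf P}
\newcommand\co{^{\mathbf C}}
\newcommand\sq{\sqrt{-1}\,}
\newcommand\eps{\varepsilon}
\newcommand\SL{\operatorname{SL}}
\newcommand\GL{\operatorname{GL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\End{\operatorname{End}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title{Holomorphic Slices at Arbitrary Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sjamaar's holomorphic slice theorem describes a Hamiltonian K\"ahler
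manifold near those orbits of a reductive group that meet the zero level
of the momentum map. I remove the restriction on the orbit. An arbitrary
orbit has an equivariant tubular neighbourhood if and only if it has one
locally and satisfies a connectedness condition that involves only a
maximal torus. At an affine orbit a slice exists if and only if the torus
orbits that are closed in it can be separated. This is so whenever their
momentum images overlap, a hypothesis which is best possible for
polarized manifolds. At all points of a projective space, and at all
semistable points of a K\"ahler manifold, I obtain a necessary and
sufficient condition of Hilbert--Mumford type, with no assumption on the
stabilizer.
\end{abstract}

\maketitle

\section*{Introduction}

Let a compact Lie group $G$ act in a Hamiltonian fashion on a K\"ahler
manifold $M$, with momentum map $\Phi$, and suppose the action extends
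holomorphically to the complexification $G\co$. The holomorphic slice
theorem of Sjamaar \cite{Sj} says that a $G\co$-orbit which meets
$\Phi^{-1}(0)$, or any other central level of $\Phi$, has an invariant
neighbourhood isomorphic to an open subset of its normal bundle. Heinzner
and Loose \cite{HL} obtained slices at such orbits in K\"ahler spaces,
and Heinzner and Schwarz \cite{HS} did the same for real reductive
groups. These theorems leave out the unstable orbits, the semistable
orbits that are not closed in the semistable set, and all orbits with
non-reductive stabilizer. Some of these orbits have slices and some do
not. The aim of this paper is to tell them apart.

The answer is given in Section~\ref{section:slices} in terms of a maximal
torus $T$ of $G$. Let $O$ be a $G\co$-orbit, and call a $T\co$-orbit in
$O$ \emph{minimal} if it is closed in $O$. Roughly speaking, I call $O$
\emph{tight} if small $T\co$-invariant neighbourhoods of two minimal
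orbits intersect only in components that meet $O$. The main result,
Theorem~\ref{theorem:main}, is that $O$ has an equivariant tubular
neighbourhood if and only if it is tight and the germ of the action at a
point of $O$ is linearizable. Nothing is assumed about the stabilizer or
about the values of $\Phi$. For reductive stabilizers the statement
simplifies: $O$ has a reductive stabilizer and a slice if and only if
distinct minimal orbits have disjoint $T\co$-invariant neighbourhoods in
$M$ (Theorem~\ref{theorem:reductive}). Here $M$ may be singular.

The last condition can be checked with the momentum map of $T$. Under
Sjamaar's hypothesis the momentum images of all minimal orbits have a
point in common. It turns out to be enough that they meet \emph{in
pairs}, or merely overlap in a weaker sense
(Theorem~\ref{theorem:overlap}). In Section~\ref{section:numerical} I
show that overlapping is also necessary if $M$ is a projective space.
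There are unstable orbits that satisfy it for every connected semisimple
group whose Weyl group does not contain $-1$. The same section contains a
criterion, in terms of one-parameter subgroups, that decides the
existence of a slice at every point of a projective space or a Stein
manifold, and at every semistable point of a K\"ahler manifold, whatever
its stabilizer. I do not have such a numerical criterion at the unstable
points of a general manifold.

Passing from $G\co$ to $T\co$ by means of the decomposition
$G\co=GT\co G$ is an old device. The closest results known to me are the
theorems of Bia\l ynicki-Birula and \'Swi\c ecicka \cite{BS} and of
Heinzner, Migliorini and Polito \cite{HMP}, which reduce the existence of
a quotient by a reductive group to the case of tori. They presuppose
torus quotients of an entire $G\co$-space, and the orbits at which they
lead to slices are closed and affine. Koll\'ar \cite{Ko} found unstable
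plane curves near which $\PGL(3)$ acts freely and properly, so that
slices exist. The conditions of Section~\ref{section:numerical} resemble
the S-completeness of Alper, Halpern-Leistner and Heinloth \cite{AHH}.

\section{Slices and Tubular Neighbourhoods}\label{section:slices}

Throughout, $G$ is a compact Lie group, not necessarily connected, and
$T$ is a maximal torus. The polar decomposition and the conjugacy of
maximal tori give $G\co=GT\co G$. Complex spaces are reduced, Hausdorff
and second countable, and actions of complex groups are holomorphic. Let
$G\co$ act on a complex space $M$. I fix a point $m\in M$ and write
$$
O=G\co m,\qquad H=(G\co)_m.
$$
If $M$ is a manifold, $N=T_mM/T_mO$ denotes the normal space and
$\nu=G\co\times_HN$ the normal bundle, whose zero section is identified
with $O$.

\begin{definition}
A \emph{slice} at $m$ is an $H$-invariant locally closed analytic
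subspace $S\ni m$ for which $G\co\times_HS\to M$ is an open embedding. If
$M$ is a manifold, a \emph{tubular neighbourhood} of $O$ is an
equivariant open embedding into $M$ of an invariant open neighbourhood of
$O$ in $\nu$ which is the identity on $O$.

An \emph{equivariant germ} at $m$ is a holomorphic germ $f$ from $(M,m)$
to a complex $G\co$-space such that $f(gy)=gf(y)$ for all $(g,y)$ in a
neighbourhood of $H\times\{m\}$ in $G\co\times M$. A \emph{local slice}
is an equivariant germ $(M,m)\to(O,m)$. The orbit is \emph{linearizable}
if there is a biholomorphic equivariant germ $(\nu,m)\to(M,m)$.
\end{definition}

To give a slice is the same as to give an equivariant holomorphic
retraction $r$ of an invariant open neighbourhood of $O$ onto $O$, the
slice being $r^{-1}(m)$. In particular, a tubular neighbourhood yields a
slice, and a slice yields a local slice.

Luna \cite{Lu} and Snow \cite{Sn} constructed slices at closed orbits in
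affine varieties and Stein spaces. When $H$ is reductive the local part
of their construction works in any complex space
(Lemma~\ref{lemma:etale}), and in the algebraic category it works even
for stacks \cite{AHR}. It produces a locally biholomorphic map
$G\co\times_HS\to M$. The real question is whether this map is injective
on an invariant neighbourhood of the orbit. Richardson's example (see
\cite{Lu,Sj}) shows that it need not be: the binary cubic $x^2y$ has
trivial stabilizer in $\SL(2)$, whereas a general cubic does not.

Section~\ref{subsection:torus} collects what is needed about tori. It is
essentially known (cf.\ \cite{Ki,HL,Sj}), but the proofs are short and I
include them. Section~\ref{subsection:continuation} deals with the
analytic continuation of equivariant germs, and
Section~\ref{subsection:main} contains the slice theorems.

\subsection{Torus orbits and their momentum images}
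\label{subsection:torus}

The following standard lemma (cf.\ \cite{Sn,He}) involves no metric.

\begin{lemma}\label{lemma:etale}
Suppose that $H=K\co$, where $K=G_m$. Then there are a unitary $K$-module
$V$, a ball $B$ about $0$ in $V$, an $H$-invariant closed analytic subset
$S\ni0$ of $HB$, and an equivariant locally biholomorphic map
$\phi\colon G\co\times_HS\to M$ with $\phi[1,0]=m$. If $M$ is a manifold,
then $V\cong N$ and $S=HB$.
\end{lemma}

\begin{proof}
By averaging a local embedding, identify a $K$-invariant neighbourhood of
$m$ with a closed analytic subset $X$ of a ball in the Zariski tangent
space $T_mM$. Write $T_mM=T_mO\oplus V$ as $K$-modules, let $B$ be the
part of the ball that lies in $V$, and let $j\colon S_0=X\cap V\to M$ be
the inclusion. Let $\mathfrak m$ be a complement to $\mathfrak h$ in
$\mathfrak g\co$. By the implicit function theorem, for $y$ near $m$
there is a unique small $\eta\in\mathfrak m$ with
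$\exp(-\eta)y\in S_0$, and it depends holomorphically on $y$. So
$(\eta,v)\mapsto\exp(\eta)j(v)$ is biholomorphic near the origin of
$\mathfrak m\times S_0$.

Suppose $v\in S_0$ and $hv\in B$, where $h=k\exp\sq\xi$ with $k\in K$ and
$\xi\in\mathfrak k$. The function $\|\exp(z\xi)v\|^2$ depends only on
$\operatorname{Im}z$ and is convex, so $\exp(z\xi)v\in B$ on the strip
$0\le\operatorname{Im}z\le1$. The relations $\exp(z\xi)v\in S_0$ and
$j(\exp(z\xi)v)=\exp(z\xi)j(v)$ hold for real $z$, and hence on the
strip. Thus $hv\in S_0$ and $j(hv)=hj(v)$. It follows that $S=HS_0$ is a
closed analytic subset of $HB$ and that $j$ extends $H$-equivariantly to
$S$. Put $\phi[g,v]=gj(v)$. This map is biholomorphic near $[1,0]$, and
by equivariance it is locally biholomorphic if $B$ is small.
\end{proof}

From now on $M$ is a \emph{Hamiltonian K\"ahler space}. By this I mean
that there is a continuous $G$-equivariant map
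$\Phi\colon M\to\mathfrak g^*$ whose restriction to each of the manifolds
$M_{\mathrm{reg}}$, $(M_{\mathrm{sing}})_{\mathrm{reg}},\dots$ is a
momentum map for a $G$-invariant K\"ahler form. On each of these
manifolds
\begin{equation}\label{equation:gradient}
(\sq\xi)_M=\operatorname{grad}\Phi^\xi\qquad(\xi\in\mathfrak g),
\end{equation}
so $\Phi^\xi$ increases strictly along every non-constant curve
$s\mapsto\exp(\sq s\xi)y$. No compactness or properness is assumed. Let
$\Phi_T\colon M\to\mathfrak t^*$ be the momentum map of $T$.

Gilligan, Miebach and Oeljeklaus \cite[\S\S3--4]{GMO} proved that in a
Hamiltonian K\"ahler manifold all $G\co$-orbits are locally closed and
all stabilizers are algebraic. This applies to $O$, which lies in one of
the manifolds above. So $O$ is a non-singular algebraic $G\co$-variety,
and its topology is the one induced from $M$. In particular, the closure
in $O$ of any $T\co$-orbit contains a \emph{minimal} orbit, that is, a
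$T\co$-orbit which is closed in $O$.

\begin{lemma}\label{lemma:convex}
Let $y\in M$. Then $(T\co)_y=(T_y)\co$, and for every convex
$C\subset\mathfrak t^*$ the set $\{\,t\in T\co:\Phi_T(ty)\in C\,\}$ is
path-connected or empty.
\end{lemma}

\begin{proof}
Put $\Psi(\zeta)=\Phi_T(\exp(\sq\zeta)y)-\Phi_T(y)$ for
$\zeta\in\mathfrak t$. By \eqref{equation:gradient} the derivative of
$\Psi$ is the symmetric form $\langle\xi_M,\eta_M\rangle$, which is
positive semidefinite with kernel $\mathfrak t_y$. So $\Psi$ is the
gradient of a function on $\mathfrak t/\mathfrak t_y$ with positive
definite Hessian. Such a gradient is a homeomorphism onto a convex set
\cite[Theorem 26.5]{Ro}. Both assertions follow, because
$T\co=T\times\exp\sq\mathfrak t$ and $\Phi_T$ is $T$-invariant.
\end{proof}

\begin{proposition}\label{proposition:basis}
Let $p\in M$. The sets
\begin{equation}\label{equation:D}
D=\{\,y\in U:\|\Phi_T(y)-\Phi_T(p)\|<\eps\,\},
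\end{equation}
where $\eps>0$ and $U$ is a $T\co$-invariant open neighbourhood of $p$,
form a basis of neighbourhoods of the compact orbit $Tp$.
\end{proposition}

\begin{proof}
Put $K=T_p$. Apply Lemma~\ref{lemma:etale} to the group $T$ and pull
$\Phi_T$ back by $\phi$. Since $\phi$ is open and equivariant, we may
assume that $M=T\co\times_{K\co}S$ and $p=[1,0]$.

If the assertion fails, there are a compact neighbourhood $C$ of $Tp$ and
points $p_n\to p$ and $q_n\in T\co p_n-C$ with
$\Phi_T(q_n)\to\Phi_T(p)$. By Lemma~\ref{lemma:convex} we can join $p_n$
to $q_n$ by a path in $T\co p_n$ that $\Phi_T$ maps into the segment from
$\Phi_T(p_n)$ to $\Phi_T(q_n)$. The path meets $\partial C$ in a point
$r_n$. A subsequence of $(r_n)$ converges to a point
$r=[t,v]\in\partial C$ with $\Phi_T(r)=\Phi_T(p)$.

Every $K\co$-invariant polynomial on $V$ defines a continuous
$T\co$-invariant function on $M$, and so takes the same value at $v$ as
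at $0$. By the Hilbert--Mumford theorem there is a $\xi\in\mathfrak k$
with $\exp(\sq s\xi)v\to0$ as $s\to\infty$. Then $\exp(\sq s\xi)r\to tp$.
The function $\Phi^\xi$ is constant on $T\co p$, so
$\Phi^\xi(tp)=\Phi^\xi(r)$. The curve is therefore constant, and $r=tp$.
By the injectivity of $\Psi$ in the previous proof, $r\in Tp$. This
contradicts $r\in\partial C$.
\end{proof}

\begin{definition}
Two $T\co$-orbits $A$ and $B$ in $M$ are \emph{separated} if they have
disjoint $T\co$-invariant open neighbourhoods in $M$. They \emph{overlap}
if
$$
\Phi_T(\bar A)\cap\Phi_T(\bar B)\neq\Phi_T(\bar A\cap\bar B),
$$
the closures being taken in $M$.
\end{definition}

When $M$ is compact, $\Phi_T(\bar A)$ and $\Phi_T(\bar B)$ are convex
polytopes. Overlapping then means that the polytopes have more in common
than the orbit closures account for.

\begin{corollary}\label{corollary:overlap}
Overlapping orbits are separated. Two distinct orbits $A$ and $B$ with
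$\Phi_T(A)\cap\Phi_T(B)\neq\emptyset$ overlap.
\end{corollary}

\begin{proof}
First suppose that $\Phi_T(p)=\Phi_T(q)$ and $q\notin Tp$. Choose
disjoint neighbourhoods $D_p\subset U_p$ and $D_q\subset U_q$ of the form
\eqref{equation:D}, with the same $\eps$. Then
$U_p\cap D_q\subset D_p\cap D_q$ is empty, so $U_p$ and $T\co D_q$ are
disjoint. Hence $T\co p$ and $T\co q$ are separated.

If $A$ and $B$ overlap, there is such a pair with $p\in\bar A$ and
$q\in\bar B$. Invariant open neighbourhoods of $p$ and $q$ contain $A$
and $B$ respectively, which proves the first assertion. For the second,
let $a\in A$ and $b\in B$ have the same image. By the first paragraph
$a\notin\bar B$, and every point of $\bar A$ with the same image as $a$
lies in $Ta$. So $\Phi_T(a)\notin\Phi_T(\bar A\cap\bar B)$.
\end{proof}

\subsection{Continuation of equivariant germs}
\label{subsection:continuation}

The proofs in \cite{Sj,HL} rest on Heinzner's observation \cite{He} that
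an equivariant map on an orbitally convex set can be continued along the
$G\co$-orbits. A general $G$-orbit has no small orbitally convex
neighbourhoods. I shall therefore continue along the torus only, and then
compare the results.

Let $f$ be an equivariant germ at $m$. For $y=gm$ the germ
$g\circ f\circ g^{-1}$ at $y$ does not depend on the choice of $g$, and
for $g$ near $1$ it is the germ at $y$ of a fixed representative of $f$.
So these germs form a continuous section over $O$ of the sheaf of
holomorphic maps. As $M$ is metrizable, they are the germs of a single
holomorphic map $F$ defined near $O$. By construction
\begin{equation}\label{equation:F}
F(gy)=gF(y)\quad\text{for all $(g,y)$ in a neighbourhood of
$G\co\times O$.}
\end{equation}

Let $A=T\co p$ be a minimal orbit. By \eqref{equation:F} and
Proposition~\ref{proposition:basis}, $F$ is defined and $T$-equivariant
on some neighbourhood $D$ of $Tp$ of the form \eqref{equation:D}. For
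$y\in D$ the open set $\{\,t\in T\co:ty\in D\,\}$ is connected by
Lemma~\ref{lemma:convex}. The holomorphic map $t\mapsto t^{-1}F(ty)$ on
this set is constant on $T$, and hence constant. So the formula
$$
F_A(ty)=tF(y)\qquad(t\in T\co,\ y\in D)
$$
defines a $T\co$-equivariant holomorphic map on $U_A=T\co D$. By
\eqref{equation:F} it coincides with $F$ near every point of
$O\cap U_A$.

\begin{definition}
The orbit $O$ is \emph{tight} if the following holds for all minimal
orbits $A$ and $B$ in $O$. Given $T\co$-invariant open neighbourhoods
$U_A$ of $A$ and $U_B$ of $B$ in $M$, there are smaller ones $U'_A$ and
$U'_B$ such that every irreducible component of $U_A\cap U_B$ which meets
$U'_A\cap U'_B$ also meets $O$.
\end{definition}

In a manifold the irreducible components are the connected components, so
there tightness is a purely topological property of the torus action.

\begin{theorem}\label{theorem:continuation}
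An equivariant germ $f$ at $m$ extends to a $G\co$-equivariant
holomorphic map on an invariant open neighbourhood of $O$ if and only if
any two minimal orbits $A$ and $B$ have $T\co$-invariant open
neighbourhoods $U'_A\subset U_A$ and $U'_B\subset U_B$ such that
$F_A=F_B$ on $U'_A\cap U'_B$. If $O$ is tight, every equivariant germ
extends.
\end{theorem}

\begin{proof}
An extension of $f$ agrees with $F$ near $O$, and hence with $F_A$ on an
invariant neighbourhood of $A$. So the condition is necessary.

Assume it holds. It suffices to find a neighbourhood $\Omega$ of $m$ such
that $F(gy)=gF(y)$ whenever $y$ and $gy$ are in $\Omega$, for then
$gy\mapsto gF(y)$ is the desired extension to $G\co\Omega$. If there is
none, we have sequences $y_n\to m$ and $g_n\in G\co$ with $g_ny_n\to m$
and $F(g_ny_n)\neq g_nF(y_n)$. Write $g_n=l_n^{-1}t_nk_n$ with
$k_n,l_n\in G$ and $t_n\in T\co$. We may assume that $k_n\to k$ and
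$l_n\to l$. Put $a_n=k_ny_n$. Then
$$
a_n\to a=km,\qquad t_na_n=l_ng_ny_n\to b=lm.
$$
By \eqref{equation:F} the map $F$ is $G$-equivariant near the compact
orbit $Gm$, so $F(t_na_n)\neq t_nF(a_n)$ for large $n$.

Choose minimal orbits $A$ and $B$ in the closures of $T\co a$ and
$T\co b$. Then $a\in U'_A$ and $b\in U'_B$, so for large $n$ both $a_n$
and $t_na_n$ lie in $U'_A\cap U'_B$. Since $F=F_A$ near $a$ and $F=F_B$
near $b$, we get
$$
F(t_na_n)=F_B(t_na_n)=F_A(t_na_n)=t_nF_A(a_n)=t_nF(a_n),
$$
a contradiction.

Finally, $F_A$ and $F_B$ agree near every point of $O\cap U_A\cap U_B$.
By the identity theorem they agree on every irreducible component of
$U_A\cap U_B$ that meets $O$. So tightness implies the condition.
\end{proof}

\begin{corollary}\label{corollary:injective}
Suppose $O$ is tight. Let $\phi\colon E\to M$ be an equivariant
holomorphic map which is biholomorphic near a point $e$ with $\phi(e)=m$
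and $(G\co)_e=H$. Then $\phi$ is an open embedding on an invariant open
neighbourhood of $e$.
\end{corollary}

\begin{proof}
Since $H$ fixes $e$, the local inverse of $\phi$ is an equivariant germ.
Its extension is a left inverse to $\phi$ on a small neighbourhood of
$e$, and by equivariance on the $G\co$-saturation of that neighbourhood.
\end{proof}

\subsection{The slice theorem}\label{subsection:main}

Here is the main result.

\begin{theorem}[Slice Theorem for Arbitrary Orbits]\label{theorem:main}
Let $M$ be a Hamiltonian K\"ahler manifold and let $O$ be any
$G\co$-orbit. Then $O$ has a tubular neighbourhood if and only if it is
linearizable and tight. At a tight orbit every local slice extends to a
slice, even if $M$ is singular.
\end{theorem}

\begin{proof}
The last assertion is a special case of
Theorem~\ref{theorem:continuation}.

Suppose $O$ is linearizable and tight. Restrict a linearizing germ to a
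map $j$ on a small ball $B$ in the fibre $N$. For each $h\in H$ the
identity $j(hv)=hj(v)$ holds near $0$, and hence on the convex set
$B\cap h^{-1}B$. So $j$ extends $H$-equivariantly to $HB$. The map
$\phi\colon G\co\times_HHB\to M$ given by $\phi[g,v]=gj(v)$ agrees with
the linearizing germ near $[1,0]$. By
Corollary~\ref{corollary:injective} it restricts to a tubular
neighbourhood.

Conversely, if $O$ has a tubular neighbourhood it is linearizable, and to
prove tightness we may work in $\nu$. Every point of $O$ has arbitrarily
small open neighbourhoods that are stable under fibrewise multiplication
by the numbers in $[0,1]$. This multiplication commutes with $T\co$. So
we can choose $U'_A$ and $U'_B$ stable under it. Every point of
$U'_A\cap U'_B$ is then joined to $O$ by a segment in $U'_A\cap U'_B$.
\end{proof}

For reductive stabilizers the local condition disappears, and
reductivity can itself be read off from the torus.

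\begin{theorem}\label{theorem:reductive}
For a point $m$ of a Hamiltonian K\"ahler space $M$ the following
conditions are equivalent:
\begin{enumerate}
\item the stabilizer $H$ is reductive and there is a slice at $m$;
\item any two distinct minimal orbits in $O$ are separated in $M$.
\end{enumerate}
If they hold and $M$ is a manifold, $O$ has a tubular neighbourhood.
\end{theorem}

\begin{proof}
Assume (1). Then $O$ is affine, so for any two distinct minimal orbits
there is a $T\co$-invariant regular function on $O$ that takes different
values on them. Composing it with the retraction onto $O$ gives (2).

Assume (2). I first show that $H$ is reductive. For $y\in O$ let
$\mathfrak u_y$ be the Lie algebra of the unipotent radical of
$(G\co)_y$. These algebras form a subbundle of
$O\times\mathfrak g\co$. Suppose $0\neq e\in\mathfrak u_m$. By the
Jacobson--Morozov theorem there is a homomorphism
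$\rho\colon\SL(2)\to G\co$ whose derivative maps
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ to $e$. After
moving $m$ in its orbit we may assume that $\rho$ maps the diagonal
matrices into $T\co$. There is an $\SL(2)$-equivariant morphism
$$
\sigma\colon\C^2-\{0\}\to O\qquad\text{with}\qquad\sigma(1,0)=m.
$$
The points $\sigma(1,s)$ and $\sigma(s,1)$ lie on the same $T\co$-orbit
for $s\neq0$. So the orbits of $\sigma(1,0)$ and $\sigma(0,1)$ are not
separated, and neither are minimal orbits in their closures. By (2) the
two closures contain the same minimal orbit $A$.

By Sumihiro's theorem \cite{Su} a normal variety with a torus action is
covered by invariant affine open sets. Let $Z\subset O$ be such a set
containing $A$. The complement of $\sigma^{-1}(Z)$ is Zariski closed,
is invariant under the diagonal matrices and misses both axes. It is
therefore a finite union of hyperbolas $x_1x_2=c$ with $c\neq0$. By
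Hartogs' theorem $\sigma$ extends across the origin, with
$p=\sigma(0)\in Z\subset O$. The point $p$ is fixed by $\SL(2)$. Since
$e\in\mathfrak u_{\sigma(s,0)}$ for all $s\neq0$, we also have
$e\in\mathfrak u_p$. So $\mathfrak u_p\cap d\rho(\mathfrak{sl}(2))$ is a
non-zero nilpotent ideal in a simple Lie algebra, which is absurd.

Next, $O$ is tight. For $A\neq B$ we can make $U'_A\cap U'_B$ empty. For
$A=B$ the irreducible components of $U_A\cap U_B$ that miss $O$ form a
relatively closed invariant set disjoint from $A$, and we take $U'_A$ and
$U'_B$ to be its complement.

A maximal compact subgroup of $H$ is conjugate into $G$, so after moving
$m$ we have $H=(G_m)\co$. Lemma~\ref{lemma:etale} and
Corollary~\ref{corollary:injective} now give a slice, and a tubular
neighbourhood if $M$ is a manifold.
\end{proof}

The next result contains the slice theorems of \cite{Sj} and \cite{HL}.

\begin{theorem}\label{theorem:overlap}
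Suppose that any two distinct minimal orbits in $O$ overlap. Then the
conditions of Theorem~\ref{theorem:reductive} hold. The hypothesis is
satisfied if the images $\Phi_T(A)$ of the minimal orbits meet in pairs,
and in particular if $\Phi(m)$ is fixed by $G$.
\end{theorem}

\begin{proof}
In view of Corollary~\ref{corollary:overlap} only the last clause needs
proof. Shift $\Phi$ so that $\Phi(m)=0$. Then $H=K\co$ with $K=G_m$, by
the proof of \cite[Proposition 1.6]{Sj}. The Kempf--Ness function
$$
\psi(k\exp\sq\xi)=\int_0^1\Phi^\xi\bigl(\exp(\sq s\xi)m\bigr)\,ds
\qquad(k\in G,\ \xi\in\mathfrak g)
$$
satisfies $\frac d{ds}\psi(\exp(\sq s\xi)g)=\Phi^\xi(\exp(\sq s\xi)gm)$
for all $g\in G\co$ (see \cite[\S3]{Mu}). So for $h\in H$ the difference
$\psi(gh)-\psi(g)$ is independent of $g$, and it equals $\psi(h)=0$.
Hence $\psi$ descends to $O$. By Mostow's decomposition
$O=G\exp(\sq\mathfrak k^\perp)m$. Along each ray in
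$\sq\mathfrak k^\perp$ the function $\psi$ is strictly convex with
initial slope $0$, so it is an exhaustion of $O$. It therefore attains a
minimum on every minimal orbit $A$, and there $\Phi_T$ vanishes. Thus
$0\in\Phi_T(A)$ for all $A$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.12]{Sj} the hypothesis is that $Gm$ be isotropic. For
connected $G$ this means that $\Phi(m)$ is fixed by $G$. For disconnected
$G$ it is weaker, and not sufficient. Let $\operatorname{O}(2)$ act on
$\PP^1$ by $z\mapsto e^{\sq\theta}z$ and $z\mapsto1/z$. The orbit
$\{0,\infty\}$ is isotropic, but its two points are not separated, so it
has no slice. The applications in \cite{Sj} concern the zero level and
are not affected.
\end{remark}

\begin{example}
When $H$ is not reductive, a local slice need not extend, and a slice can
exist at an orbit that is not tight. Let $\PGL(2)$ act on the blow-up of
$(\PP^1)^3$ along the small diagonal, and let $Y$ be the open subset on
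which the symmetric group $S_3$ acts freely. The exceptional divisor is
$\PP^1\times\PP^1$, with $\PGL(2)$ acting on the first factor and $S_3$
acting faithfully on the second. Let $O=\PP^1\times\{c\}$ for a general
$c$. For $\Gamma\subset S_3$ the map $Y\to Y/\Gamma$ is an isomorphism
near $O$, and $Y/\Gamma$ has a dense orbit with stabilizer $\Gamma$.

Projection to the first factor of $(\PP^1)^3$ gives a slice in $Y$ and in
$Y/S_2$, and hence a local slice in $Y/S_3$. There is no slice in
$Y/S_3$, since $S_3\subset\PGL(2)$ has no fixed point in $\PP^1$. The
orbit is not tight in $Y/S_2$, by Corollary~\ref{corollary:injective},
since $Y\to Y/S_2$ is not injective on the dense orbit.
\end{example}

\section{Numerical Criteria}\label{section:numerical}

In this section tightness is expressed in terms of one-parameter
subgroups. Section~\ref{subsection:projective} treats projective spaces
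and shows that Theorem~\ref{theorem:overlap} is sharp.
Section~\ref{subsection:semistable} carries the result over to semistable
orbits, and Section~\ref{subsection:unstable} exhibits unstable orbits
with slices.

Let $\lambda\colon\C^\times\to G\co$ be a one-parameter subgroup,
possibly trivial. Say that $\lambda$ \emph{joins $y$ to $z$ in} an
invariant set $X$ if there are $y_n\in X$ and $s_n\to0$ such that
$y_n\to y$ and $\lambda(s_n)y_n\to z$. If there is a slice at $m$ and
$\lambda$ joins two points of $O$ in $M$, then it joins them in $O$, as
one sees by applying the retraction.

\begin{lemma}\label{lemma:join}
In a Hamiltonian K\"ahler manifold, $\lambda$ joins $y$ to $z$ if the
limits $\lim_{s\to0}\lambda(s)y$ and $\lim_{s\to\infty}\lambda(s)z$ exist
and are equal. In an affine $G\co$-variety the converse holds.
\end{lemma}

\begin{proof}
In a linear representation the condition on the limits says that
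$y=u+y^+$ and $z=u+z^-$, where $u$, $y^+$ and $z^-$ involve only zero,
positive and negative weights respectively. It is clearly necessary. It
is sufficient, because $y+\lambda(s)^{-1}z^-$ tends to $y$ as $s\to0$ and
its image $z+\lambda(s)y^+$ tends to $z$. In a manifold, conjugate
$\lambda$ into $T\co$ and linearize its action on an invariant
neighbourhood of the limit point (Theorem~\ref{theorem:reductive} for a
circle). An affine variety can be embedded as a closed invariant subset
of a representation.
\end{proof}

\subsection{Projective spaces}\label{subsection:projective}

Let $V$ be a unitary $G$-module, let $M=\PP(V)$, and let
$\hat O\subset V-\{0\}$ be the cone over $O$. A one-parameter subgroup
$\lambda$ grades $V$ by weights, $V=\bigoplus_jV_j$. Write $v_j$ for the
components of a vector $v$. A \emph{saddle} of $O$ is a quadruple
$(\lambda,c,v,w)$, where $c$ is an integer and
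$$
v\in\hat O\cap\bigoplus_{j\ge c}V_j,\qquad
w\in\hat O\cap\bigoplus_{j\le c}V_j,\qquad v_c=w_c.
$$
The common component $v_c$ is allowed to vanish.

\begin{theorem}\label{theorem:projective}
Let $m$ be any point of $\PP(V)$. There is a slice at $m$ if and only if
\begin{enumerate}
\item[(a)] $T_mO$ has an $H$-invariant complement in $T_m\PP(V)$, and
\item[(b)] for every saddle $(\lambda,c,v,w)$ of $O$, $\lambda$ joins
$[v]$ to $[w]$ in $O$.
\end{enumerate}
\end{theorem}

\begin{proof}
The tangent space to a slice is a complement as in (a). For a saddle,
Lemma~\ref{lemma:join} applied to $s^{-c}\lambda(s)$ on $V$ shows that
$\lambda$ joins $[v]$ to $[w]$ in $\PP(V)$. So (b) is necessary as well.

Conversely, a complement as in (a) is the tangent space to an
$H$-invariant linear subspace $\PP(V')$ through $m$, and
$G\co\times_H\PP(V')\to\PP(V)$ is biholomorphic near $[1,m]$. By
Corollary~\ref{corollary:injective} it remains to deduce from (b) that
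$O$ is tight.

Suppose tightness fails for $U_A$ and $U_B$. Call a point \emph{stray} if
it lies in a component of $U_A\cap U_B$ that misses $O$. The stray points
form a $T\co$-invariant set. Let $\hat T=T\co\times\C^\times$ act on $V$,
the second factor by scalars. Then there are vectors $v$ and $w$ over $A$
and $B$, and sequences $v_n\to v$ and $\tau_n\in\hat T$, such that
$\tau_nv_n\to w$ and every $[v_n]$ is stray.

Let $X_0$, $X_+$ and $X_-$ be the sets of weights of $\hat T$ that occur
in both $v$ and $w$, in $v$ only, and in $w$ only. Then $\chi(\tau_n)$
tends to a finite non-zero limit for $\chi\in X_0$, to $0$ for
$\chi\in X_+$, and to $\infty$ for $\chi\in X_-$. Let $Z$ be the identity
component of the common kernel of $X_0$. The map
$\hat T/Z\to(\C^\times)^{X_0}$ is proper. So after passing to a
subsequence, $\tau_n$ is the product of an element of $Z$ and a
convergent factor. Absorbing this factor into $v_n$, and its limit into
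$v$, we may assume $\tau_n\in Z$. Then
$$
v=u+v^+,\qquad w=u+w^-,
$$
where $u$, $v^+$ and $w^-$ have their weights in $X_0$, $X_+$ and $X_-$.

For $0<\delta<1$ put
$$
\Theta=\{\,\tau\in Z:|\chi(\tau)|<\delta\text{ for }\chi\in X_+,\quad
|\chi(\tau)|>1/\delta\text{ for }\chi\in X_-\,\}.
$$
This set contains $\tau_n$ for large $n$. It is the product of a compact
torus and a convex set, so it is connected. Since it is not empty, $Z$
has a one-parameter subgroup $\hat\lambda(s)=(\lambda(s),s^{-c})$ that is
positive on $X_+$ and negative on $X_-$. Then $(\lambda,c,v,w)$ is a
saddle. By (b) there are $z_n\in\hat O$, $s_n\to0$ and scalars $\kappa_n$
such that $z_n\to v$ and $\sigma_nz_n\to w$, where
$\sigma_n=\kappa_n\hat\lambda(s_n)$. If $X_0\neq\emptyset$, then
$\kappa_n\to1$, and we may take $\kappa_n=1$. If $X_0=\emptyset$, then
$Z=\hat T$. In both cases $\sigma_n\in Z$, and hence $\sigma_n\in\Theta$
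for large $n$, for the same reason as $\tau_n$.

Choose balls $B_v$ and $B_w$ about $v$ and $w$ in $V-\{0\}$ that project
into $U_A$ and $U_B$, and consider
$$
\Omega=\{\,(x,\tau)\in B_v\times\Theta:\tau x\in B_w\,\}.
$$
The projection $\Omega\to\Theta$ has convex fibres, and for small
$\delta$ it has the continuous section $x=v+\tau^{-1}w^-$. So $\Omega$ is
connected. The map $(x,\tau)\mapsto[x]$ sends it into $U_A\cap U_B$, and
for large $n$ the image contains both $[v_n]$ and $[z_n]\in O$. Thus
$[v_n]$ is not stray, a contradiction.
\end{proof}

\begin{theorem}\label{theorem:sharp}
Give $\PP(V)$ any $G$-invariant K\"ahler form. For every point $m$ the
following conditions are equivalent:
\begin{enumerate}
\item $H$ is reductive and there is a slice at $m$;
\item $v_c\in\hat O$ for every saddle $(\lambda,c,v,w)$ of $O$;
\item any two distinct minimal orbits in $O$ overlap.
\end{enumerate}
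\end{theorem}

\begin{proof}
Assume (1) and consider a saddle. As $O$ is affine,
Theorem~\ref{theorem:projective} and Lemma~\ref{lemma:join} show that
$\lim_{s\to0}\lambda(s)[v]$ and $\lim_{s\to\infty}\lambda(s)[w]$ are one
and the same point of $O$. The first is represented by a vector of weight
at least $c$ and the second by one of weight at most $c$. So this point
is $[v_c]$, which proves (2).

Assume (2), and let $A$ and $B$ be minimal orbits that do not overlap. By
Atiyah \cite[Theorem 2]{At}, $P_A=\Phi_T(\bar A)$ is the convex hull of
the images of the fixed points in $\bar A$, and $\Phi_T$ maps the orbits
in $\bar A$ one by one onto the open faces of $P_A$. The K\"ahler class
is a multiple of the Fubini--Study class. So up to a scaling and a
translation independent of $A$, the polytope $P_A$ is the convex hull of
the weights occurring in a vector $v$ over $A$. The orbit belonging to a
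face is that of the sum of the components of $v$ with weights in that
face. Let $w$ be a vector over $B$.

If $P_A$ and $P_B$ are disjoint, a rational hyperplane that strictly
separates them gives a saddle with $v_c=w_c=0$, contrary to (2). So we
may choose $\mu$ in the relative interior of $P_A\cap P_B$. As $A$ and
$B$ do not overlap, $\mu=\Phi_T(p)$ for some $p\in\bar A\cap\bar B$. The
polytope $Q$ of $T\co p$ is a face of both $P_A$ and $P_B$ and contains
$\mu$, so $Q=P_A\cap P_B$. Two rational polytopes that intersect in a
common face are separated by a rational affine function which vanishes on
each of them exactly along that face (see \cite[\S1.2]{Fu}). This gives a
one-parameter subgroup $\lambda$ of $T\co$ and an integer $c$ such that
$v$ has weights $\ge c$, $w$ has weights $\le c$, and $[v_c]$ and $[w_c]$
both lie in $T\co p$. After moving $v$ by an element of $\hat T$ we have
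a saddle. By (2) $p\in O$. Since $A$ and $B$ are closed in $O$, both
contain $p$, so $A=B$. This proves (3).

That (3) implies (1) is Theorem~\ref{theorem:overlap}.
\end{proof}

Like Sjamaar's hypothesis, overlapping persists when the ambient manifold
is enlarged. In the integral case it is the weakest hypothesis with this
property.

\begin{corollary}
Let $M$ be a compact connected K\"ahler manifold whose K\"ahler form is
the Chern form of a $G$-equivariant Hermitian holomorphic line bundle.
The distinct minimal orbits in $O$ overlap in pairs if and only if $H$ is
reductive and there is a slice at $m$ in every Hamiltonian K\"ahler
manifold that contains $M$ as an invariant K\"ahler submanifold.
\end{corollary}

\begin{proof}
Enlarging $M$ does not change the orbit closures, and changes $\Phi|_M$
at most by a constant. So one direction is
Theorem~\ref{theorem:overlap}. For the other, embed $M$ equivariantly in
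some $\PP(V)$ by Kodaira's theorem. A K\"ahler form on a closed
submanifold of a compact K\"ahler manifold extends to a K\"ahler form if
its class is the restriction of a K\"ahler class
\cite[Proposition 2.1]{CGZ}. Extend the form of $M$ to $\PP(V)$, average
over $G$, and apply Theorem~\ref{theorem:sharp}.
\end{proof}

\subsection{Semistable orbits}\label{subsection:semistable}

An orbit is \emph{semistable} if its closure meets $\Phi^{-1}(0)$. The
theorems of Snow and Sjamaar cover those orbits in the following
statement that are closed, in the Stein manifold or in the semistable set
respectively. For the others the stabilizer need not be reductive.

\begin{theorem}\label{theorem:semistable}
Let $O$ be a semistable orbit in a Hamiltonian K\"ahler manifold $M$, or
any orbit in a Stein $G\co$-manifold $M$. There is a slice at $m$ if and
only if
\begin{enumerate}
\item[(a)] $T_mO$ has an $H$-invariant complement in $T_mM$, and
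\item[(b)] whenever $y,z\in O$ and
$\lim_{s\to0}\lambda(s)y=\lim_{s\to\infty}\lambda(s)z$ in $M$, the
one-parameter subgroup $\lambda$ joins $y$ to $z$ in $O$.
\end{enumerate}
\end{theorem}

\begin{proof}
A Stein manifold has a $G$-invariant strictly plurisubharmonic exhaustion
$\rho$. It is the potential of a K\"ahler form with momentum map
$\Phi^\xi=d\rho\bigl((\sq\xi)_M\bigr)$, and $\Phi$ vanishes at a minimum
of $\rho$ on $\bar O$. So the second case is contained in the first. The
conditions are necessary by Lemma~\ref{lemma:join}.

Assume (a) and (b), and let $p\in\bar O\cap\Phi^{-1}(0)$. By
Theorem~\ref{theorem:overlap} an invariant open neighbourhood $U$ of $p$,
which must contain $O$, can be identified with a neighbourhood of the
zero section in the normal bundle $X$ of $G\co p$. This is a non-singular
affine variety. Embed it as a closed invariant subset of a representation
$W$. The zero section is the only closed orbit in the closure of $O$ in
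$W$. It therefore lies in the closure of every orbit in that set, and so
the closure of $O$ in $W$ is contained in $U$.

Regard $W$ as an open subset of $\PP(W\oplus\C)$. Since $X$ is affine,
the inclusion $TX\subset TW|_X$ splits, and by averaging it splits
equivariantly. So condition (a) of Theorem~\ref{theorem:projective}
holds. Every vector in $\hat O$ has a non-zero component in the trivial
summand $\C$. Hence every saddle has $c=0$ and, up to a scalar,
$v=(y,1)$ and $w=(z,1)$, where
$\lim_{s\to0}\lambda(s)y=\lim_{s\to\infty}\lambda(s)z$ in $W$. This limit
lies in $U$, so condition (b) of that theorem holds too. We get an
equivariant retraction onto $O$ of an invariant neighbourhood in
$\PP(W\oplus\C)$, and we restrict it to $U$.
\end{proof}

\subsection{Unstable orbits}\label{subsection:unstable}

Now let $G$ be connected and semisimple. Recall that $[v]\in\PP(V)$ is
\emph{unstable} if $0$ is in the closure of $G\co v$. The orbit of such a
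point contains no isotropic $G$-orbit, and it lies in no invariant affine
open subset of $\PP(V)$. So neither Sjamaar's theorem nor Luna's applies
to it.

\begin{theorem}
If the Weyl group of $G$ contains $-1$, there is no slice at any unstable
point of $\PP(V)$ with reductive stabilizer. Otherwise, that is, if $G$
has a simple factor of type $A_n$ $(n\ge2)$, $D_{2n+1}$ or $E_6$, there
are a module $V$ and an unstable point of $\PP(V)$ with finite stabilizer
whose orbit has a tubular neighbourhood.
\end{theorem}

\begin{proof}
If $O$ is unstable, the Hilbert--Mumford theorem gives a vector
$v\in\hat O$ with only positive weights for some one-parameter subgroup
$\lambda$ of $T\co$. If $g\in G$ represents $-1$ in the Weyl group, then
$(\lambda,0,v,gv)$ is a saddle with $v_0=0$. The first assertion now
follows from Theorem~\ref{theorem:sharp}.

If $-1$ is not in the Weyl group, choose a regular dominant weight $\mu$
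that is not conjugate to $-\mu$, and let $P$ be the convex hull of its
Weyl group orbit. Then $0$ is an interior point of $P$. Also
$-\mu\notin P$, since the only points of $P$ of norm $\|\mu\|$ are the
vertices. Choose integers $0<a<b$ with $-a\mu\notin bP$. Let $E$ be the
irreducible module with a highest weight vector $e$ of weight $\mu$, let
$G$ act on $\End E$ by left multiplication, and put
$$
v=e^{\otimes a}\otimes\id^{\otimes b}\in
V=E^{\otimes a}\otimes(\End E)^{\otimes b}.
$$
All weights of $E$ occur in an invertible endomorphism. So the weight
polytope of $gv$ is $aP_g+bP$, where $P_g\subset P$ is that of $ge$. For
$g=1$ it does not contain $0$, so $[v]$ is unstable. For arbitrary $g$
and $g'$ choose $\chi\in P_g$ and $\chi'\in P_{g'}$. As $aP$ lies in the
interior of $bP$, the point $a\chi+a\chi'$ is interior to both
$aP_g+bP$ and $aP_{g'}+bP$. So the momentum images of the $T\co$-orbits
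in $O$ meet in pairs, and Theorem~\ref{theorem:overlap} applies. All
these orbits have the dimension of $T\co$, so the reductive group $H$
contains no non-trivial torus and is finite.
\end{proof}

\begin{example}
Let $\SL(3)$ act on plane curves, and consider the curve
$$
f=\ell^k\ell_1\cdots\ell_n\qquad(k\ge1,\ n\ge3).
$$
Here the $\ell_i$ are pairwise independent linear forms spanning a plane
$\Pi$, and $\ell\notin\Pi$. The stabilizer of $[f]$ is a finite extension
of a group $\C^\times$ that acts on $f$ with weight $n-2k$. So $[f]$ is
unstable unless $n=2k$. I claim that \emph{there is a slice at $[f]$ if
and only if $2\le k\le n-2$.}

We use condition (2) of Theorem~\ref{theorem:sharp}, noting that
$\hat O=\GL(3)f$. After shifting $c$, we may assume that a non-trivial
$\lambda$ has weights $a$, $0$, $-b$ on a basis $y_0$, $y_1$, $y_2$ of
linear forms, with $a,b\ge0$ and $a+b>0$. The highest weight in a product
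is the sum of the highest weights in the factors. So the highest weight
in a form $w\in\hat O$ is at least
$$
ka-b\quad\text{if its plane is }\langle y_1,y_2\rangle,\qquad
(n-1)a-kb\quad\text{otherwise.}
$$
Likewise the lowest weight in $v\in\hat O$ is at most
$$
a-kb\quad\text{if its plane is }\langle y_0,y_1\rangle,\qquad
ka-(n-1)b\quad\text{otherwise.}
$$
Subtracting a bound in the second line from one in the first gives one of
the numbers
$$
(k-1)(a+b),\qquad(n-2)b,\qquad(n-2)a,\qquad(n-1-k)(a+b).
$$
For a saddle the relevant number is at most $0$. If $2\le k\le n-2$, this
leaves two cases. In the first, $b=0$, $c=ka$ and the plane of $w$ is
$\langle y_1,y_2\rangle$. Then $w_c$ arises from $w$ by replacing the
factor $\ell$ with a non-zero multiple of $y_0$, so $w_c\in\hat O$. The
second case, where $a=0$, is symmetric. Hence there is a slice.

For the remaining values of $k$ take $a=b=1$ and $c=0$. If $k=1$, choose
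$w=y_0y_2\ell_2\cdots\ell_n\in\hat O$ with plane
$\langle y_1,y_2\rangle$. If $k\ge n-1$, choose
$w=y_2^ky_1\ell_2\cdots\ell_n\in\hat O$ with plane
$\langle y_0,y_1\rangle$. In both cases $w$ has no positive weights, and
$w_0$ is zero or a multiple of a monomial that is symmetric in $y_0$ and
$y_2$. Let $v$ be obtained from $w$ by interchanging $y_0$ and $y_2$.
This gives a saddle with $w_0\notin\hat O$, so there is no slice.
\end{example}

\end{document}
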